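\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{A Constant Upper Bound on the Approximate Price of Stability of Metric Network Design Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a network design game, each of $n$ players links two terminals of an undirected graph by a path, and the users of an edge split its cost equally. For arbitrary terminal pairs, the best published upper bound on the price of stability is $O((\log\log n)^2)$. We give a bound independent of $n$ for metric games, in which any two terminals can be joined directly at a price equal to their distance. The metric and the terminal pairs are arbitrary. Every such game has a $(1+\epsilon)$-approximate Nash equilibrium whose cost is $O(\epsilon^{-2}\log(2/\epsilon))$ times that of a minimum Steiner tree of the terminals. If each terminal pair belongs to at least two players, then an exact Nash equilibrium is within an absolute constant of that tree. Both bounds hold against the social optimum when it is connected and, with a larger constant, when it has a bounded number of components.
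\end{abstract}

\section{Introduction}

A network design game, as defined by Anshelevich et al.~\cite{original}, consists of a graph with edge costs and $n$ pairs of terminals. Each player selects a path between her terminals, and each edge is paid for in equal parts by its users. The \emph{price of stability} compares the cheapest Nash equilibrium with the cheapest network that connects all pairs. It measures the loss of an authority that may propose a network but cannot impose it.

The game has an exact potential \cite{rosenthal}, and a minimizer of this potential costs at most $H_n=\sum_{i=1}^n 1/i$ times the optimum. In directed graphs no better bound holds \cite{original}. The question that has guided the work on undirected graphs is whether stability can be had there at a loss that does not grow with $n$.

For arbitrary terminal pairs, Disser et al.~\cite{disser} were the first to go below $H_n$ for every $n$. Mamageishvili, Mihal\'ak and Montemezzani \cite{source} obtained $H_{n/2}+o(1)$, and Mamageishvili \cite{group} recently obtained $O((\log\log n)^2)$. Bil\`o et al.~\cite{lower} gave a lower bound of $348/155$. More is known for multicast games, where all players have the same target. There the bound $O(\log n/\log\log n)$ of Li \cite{li} has been improved to $O(\log\log n)$ \cite{group}. The price of stability of such games is constant if every vertex is a terminal \cite{broadcast}, and more generally if the graph is quasi-bipartite \cite{quasi}. Albers and Lenzner \cite{albers} studied approximate equilibria. They showed that an optimal multicast network is an $H_n$-approximate equilibrium, and that this factor is tight.

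In this paper we prove constant bounds without a common target. We consider \emph{metric} games, in which every two terminals are joined by an edge whose cost is their distance. Every complete graph with the triangle inequality gives such a game. Any undirected game becomes metric when these direct links are added, and adding them changes neither the distances nor the optimal cost. We show that $(1+\epsilon)$-approximate stability costs only a constant times the cheapest connected network. Exact stability does too, if no player is alone with her terminal pair.

The bounds in \cite{source,group} concern a global minimizer of the potential. Such a minimizer cannot give our result. Kawase and Makino \cite{popos} found broadcast games in which it costs $\Omega(\sqrt{\log\log n})$ times the optimum, and adding direct links does not lower the minimum potential. We instead minimize the potential inside a \emph{spanner}, that is, a subgraph that preserves distances up to a factor $1+\epsilon$. Approximate stability then comes for free, and the difficulty is the cost. In a general metric, every such spanner may be polynomially more expensive than a minimum spanning tree.

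Two facts overcome this. First, although a spanner may need many \emph{edges} of each length, these edges can be placed on few \emph{vertices}. Second, a potential minimizer uses only linearly many edges of comparable length on any set of vertices, however different their loads are.

Both proofs borrow from the literature on spanners. The first uses edges between net points, as in Gottlieb \cite{gottlieb}. It also uses a quantity that telescopes over the scales, as in the lightness analyses of Borradaile, Le and Wulff-Nilsen \cite{blw} and of Le and Solomon \cite{lesolomon}, to which it is close in spirit. The second compares the minimizer with a profile in which many players are rerouted at once, following \cite{source,group}. The rerouting comes from the random clustering of Baswana and Sen \cite{baswana}, which we apply to edges ordered by load rather than by length.

We do not determine the exact price of stability of general undirected games. Our bounds need the metric assumption, and their ratio to the optimum grows with the number of its components.

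\section{Preliminaries}

A \emph{Shapley network design game} $G$ is played on a connected undirected graph with edge costs $c_e\ge0$. Player $i$ has two distinct terminals $s_i,t_i$, and her strategies form the set $\mathcal P_i$ of simple $s_i$-$t_i$ paths. We identify a path with its edge set and write $c(F)=\sum_{e\in F}c_e$. In a profile $P=(P_1,\dots,P_n)$, the \emph{load} $k_e(P)$ is the number of paths containing $e$, and $E(P)$ is the set of edges of positive load. Player $i$ pays $\cost_i(P)=\sum_{e\in P_i}c_e/k_e(P)$. The social cost is $\cost(P)=c(E(P))$, and $O$ denotes a profile that minimizes it.

A profile $N$ is a \emph{$(1+\epsilon)$-equilibrium} if
\[
\cost_i(N)\le(1+\epsilon)\,\cost_i(Q,N_{-i})\qquad\text{for all } i \text{ and all } Q\in\mathcal P_i .
\]
For $\epsilon=0$ it is a \emph{Nash equilibrium}. When one player changes her path, her cost changes by the same amount as the potential
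\[
\Phi(P)=\sum_e c_eH_{k_e(P)},\qquad H_0=0 .
\]
For an edge set $S$, an \emph{$S$-minimizer} is a profile of minimum potential among those with $E(P)\subseteq S$. Whenever we send a player along a walk, we erase its cycles. This does not increase any load.

Let $d$ be the shortest-path distance in $G$, and let $d_S$ be the distance in a subgraph $S$. The game is \emph{metric} if every two terminals $x,y$, of the same player or of different players, are joined by an edge of cost $d(x,y)$. We fix one such edge and call it $xy$. Nothing is assumed about the rest of the graph.

Let $\tau(G)$ be the minimum cost of a connected subgraph containing all terminals. If $E(O)$ is connected, then $\tau(G)=\cost(O)$. We use the standard fact that if a set $X$ lies in a connected subgraph of cost $w$, then a minimum spanning tree of the metric $(X,d)$ costs at most $2w$.

In the proofs we assume that all costs are positive. To obtain the general case, add $\eta>0$ to every cost, which keeps the game metric, and let $\eta\to0$. As there are finitely many profiles, one profile works along a subsequence, and all the inequalities pass to the limit.

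\section{The constant upper bound}

Our result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold for every metric game $G$ and every $\epsilon\in(0,1]$.
\begin{enumerate}
\item[(i)] There is a $(1+\epsilon)$-equilibrium of cost at most $C\epsilon^{-2}\log(2/\epsilon)\,\tau(G)$.
\item[(ii)] If each player has the same terminal pair as some other player, then there is a Nash equilibrium of cost at most $C\,\tau(G)$.
\item[(iii)] If $E(O)$ has $q$ components, then $\tau(G)$ can be replaced by $(5q/\epsilon)^{\log_2q}\,\cost(O)$ in (i), and by $(15q)^{\log_2q}\,\cost(O)$ in (ii).
\end{enumerate}
\end{theorem}

In all cases the equilibrium is an $S$-minimizer for a suitable edge set $S$. We first show when $S$-minimizers are stable, and that they are always sparse at each scale. Next we construct the spanner. We then prove the theorem for a connected network, and finally for an optimum with several components.

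\subsection{Potential minimizers in a subgraph}

Call an edge set $S$ \emph{$\epsilon$-sufficient} if, for every player $i$ and every $Q\in\mathcal P_i$, there is a path $Q'\in\mathcal P_i$ with
\begin{equation}\label{sufficient}
Q'\subseteq S\qquad\text{and}\qquad c(Q'\setminus Q)\le(1+\epsilon)\,c(Q\setminus S).
\end{equation}

\begin{lemma}\label{stable}
Let $S$ be $\epsilon$-sufficient and let $N$ be an $S$-minimizer. Then $N$ is a $(1+\epsilon)$-equilibrium. If $\epsilon\le1/3$ and each player has the same terminal pair as some other player, then $N$ is a Nash equilibrium.
\end{lemma}

\begin{proof}
Fix $i$ and $Q\in\mathcal P_i$, and take $Q'$ as in \eqref{sufficient}. Minimality gives $\cost_i(N)\le\cost_i(Q',N_{-i})$. On $Q\cap Q'$, player $i$ pays the same after either deviation. On $Q'\setminus Q$ she pays at most $c(Q'\setminus Q)$. On $Q\setminus S$ she pays exactly $c(Q\setminus S)$, because nobody else uses these edges. Hence $\cost_i(Q',N_{-i})\le(1+\epsilon)\cost_i(Q,N_{-i})$.

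For the second statement, let $j\ne i$ have the same pair as $i$. Let $a_e$ be the load of $e$ due to the other $n-2$ players, and put
\[
A(F)=\sum_{e\in F}\frac{c_e}{a_e+1},\qquad B(F)=\sum_{e\in F}\frac{c_e}{a_e+2}.
\]
When $i$ and $j$ use paths $R$ and $R'$, they add $A(R)+A(R')-(A-B)(R\cap R')$ to the potential of the others. For $R\neq R'$ this is strictly larger than the average of the values for $(R,R)$ and $(R',R')$. Thus $N_i=N_j=:R$.

Compare $N$ with the profile in which both players use $Q'$. Since $\frac32(1+\epsilon)\le2$,
\[
(A+B)(R)\le(A+B)(Q\cap S)+\tfrac32c(Q'\setminus Q)\le(A+B)(Q\cap S)+2A(Q\setminus S).
\]
Subtracting $(A+B)(Q\cap R)$ and using $B\le A$, we get $2B(R\setminus Q)\le2A(Q\setminus R)$. Therefore
\[
\cost_i(N)=B(R)\le B(Q\cap R)+A(Q\setminus R)=\cost_i(Q,N_{-i}).\qedhere
\]
\end{proof}

The next lemma needs no assumption on $S$ or on the graph.

\begin{lemma}\label{sparse}
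Let $N$ be an $S$-minimizer. Let $F\subseteq E(N)$ consist of $m$ edges on a set of $p$ vertices, all with costs in an interval $[a,6a]$. Then $m\le20000\,p$.
\end{lemma}

\begin{proof}
Order $F$ by non-increasing load in $N$, breaking ties arbitrarily. A random process divides $F$ into \emph{kept} and \emph{replaced} edges. Each replaced edge $e$ receives a \emph{detour}, which is a walk between its endpoints made of kept edges that precede $e$.

\medskip\noindent\emph{The process.}
It runs in rounds $t=0,1,\dots$ and maintains disjoint clusters of vertices, each with a center. An edge that is not yet kept or replaced is \emph{live}, and both its endpoints lie in clusters. Each edge $g$ kept in round $t$ receives a walk $W_g$ of at most $3^t$ kept edges. Each clustered vertex $u$ has a walk $U_u$ to its center, with two properties:
\begin{enumerate}
\item[(a)] $U_u$ is a concatenation of walks $W_g$, at most one from each earlier round;
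\item[(b)] every edge of $U_u$ precedes every live edge incident with $u$.
\end{enumerate}
Walks may be traversed in either direction. Initially, each of the $p$ vertices is a cluster and all $U_u$ are empty. Round $t$ has four steps.
\begin{enumerate}
\item Replace each live edge $uv$ inside a cluster. Its detour consists of $U_u$ and $U_v$.
\item For each two clusters joined by live edges, call the first of these edges \emph{leading}. For a leading edge $g=xy$, let $W_g$ be the walk between the two centers formed by $U_x$, $g$ and $U_y$. By (a), it has at most $2(3^t-1)/2+1=3^t$ edges. By (b), none of them comes after $g$.
\item Let each cluster \emph{survive} independently with probability $1/16$. Each non-surviving cluster scans its leading edges in order. It keeps them up to and including the first one that goes to a surviving cluster, which is its \emph{hook}. If there is no hook, it keeps them all. Whenever a leading edge $g$ is kept, replace every other live edge $uv$ between the same two clusters. Its detour consists of $U_u$, $W_g$ and $U_v$.
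\item Merge each cluster that has a hook $h$ into the surviving cluster at the other end of $h$, which retains its center. Append $W_h$ to $U_u$ for each vertex $u$ that has moved. Discard the non-surviving clusters without a hook; they have no live edges left.
\end{enumerate}
Property (a) is preserved by construction. For (b), consider an edge that is still live at a cluster with hook $h$. The leading edge for its pair of clusters was not kept, so both edges come after $h$, and hence after all of $W_h$. Property (b) also shows that every detour precedes the edge it replaces. Almost surely all clusters eventually disappear, and the process ends.

Let $b_t$ be the number of edges kept in round $t$. The expected number of clusters at the start of this round is $p\,16^{-t}$, and each keeps at most $16$ edges in expectation. So
\begin{equation}\label{kept}
\mathbb E\,b_t\le16p\cdot16^{-t},\qquad\sum_t\mathbb E\,b_t\le18p .
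\end{equation}

\medskip\noindent\emph{The change in potential.}
Send all users of each replaced edge along its detour. The new profile lies in $S$. The replaced edges become empty, which lowers the potential by at least $a(m-\sum_tb_t)$.

Only kept edges can gain load. Suppose that a kept edge $f$ of load $k$ lies on $x_f$ detours. Each of them carries at most $k$ players, so the potential of $f$ rises by at most
\[
c_f\bigl(H_{k(1+x_f)}-H_k\bigr)\le6a\ln(1+x_f).
\]
Let $y_g$ be the number of detours that have $W_g$ as a constituent. Then $x_f\le\sum_{g:f\in W_g}y_g$. By (a), a detour has at most two constituents from each round, so the numbers $y_g$ of one round sum to at most $2m$. The function $\ln(1+y)$ is subadditive and at most $\sqrt y$. With the Cauchy--Schwarz inequality this gives
\[
\sum_f\ln(1+x_f)\le\sum_t3^t\sum_{g\text{ kept in round }t}\sqrt{y_g}\le\sum_t3^t\sqrt{2m\,b_t}.
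\]
By \eqref{kept} and Jensen's inequality, the expectation of the right side is at most $\sqrt{32mp}\,\sum_t(3/4)^t=4\sqrt{32mp}$.

Since $N$ is an $S$-minimizer, the potential does not decrease. Taking expectations and dividing by $a$, we obtain $m-18p\le24\sqrt{32mp}\le136\sqrt{mp}$. This implies $m\le20000\,p$.
\end{proof}

\subsection{A spanner with few vertices at each scale}

By Lemma~\ref{sparse}, we only have to pay for the endpoints of the spanner edges of each scale. The next lemma shows that this is affordable in every metric.

\begin{lemma}\label{spanner}
Let $(X,d)$ be a finite metric with minimum spanning tree $M$, and let $\epsilon\in(0,1]$. There are sets $E_j$, $j\in\mathbb Z$, of edges on $X$ with the following properties, where $S=M\cup\bigcup_jE_j$ and $V_j$ is the set of endpoints of $E_j$:
\begin{enumerate}
\item[(a)] every edge of $E_j$ has length in $[2^{j-1},3\cdot2^j]$;
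\item[(b)] $d_S(x,y)\le(1+\epsilon)d(x,y)$ for all $x,y\in X$;
\item[(c)] $\sum_j2^j|V_j|=O(\epsilon^{-2}\log(2/\epsilon))\,c(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho_j=\epsilon2^j/140$. Let $X_j$ be a maximal subset of $X$ with pairwise distances greater than $10\rho_j$. For increasing $j$, let $S_j=M\cup\bigcup_{l<j}E_l$, and let $E_j$ consist of all edges $uv$ with $u,v\in X_j$ such that
\[
2^{j-1}\le d(u,v)\le3\cdot2^j\qquad\text{and}\qquad d_{S_j}(u,v)>(1+\epsilon/2)\,d(u,v).
\]
Only finitely many $j$ admit pairs of such lengths, so the sets are well defined. Property (a) holds by construction.

We prove (b) by induction on $d(x,y)$. Let $2^j\le d(x,y)<2^{j+1}$, and choose $u,v\in X_j$ within $10\rho_j$ of $x,y$, respectively. Then $d(u,v)\in[2^{j-1},3\cdot2^j]$, so $d_S(u,v)\le(1+\epsilon/2)d(u,v)$. The induction hypothesis applies to $x,u$ and to $v,y$, and gives
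\begin{align*}
d_S(x,y)&\le(1+\epsilon/2)\bigl(d(x,y)+20\rho_j\bigr)+(1+\epsilon)20\rho_j\\
&\le(1+\epsilon/2)d(x,y)+70\rho_j\le(1+\epsilon)d(x,y).
\end{align*}

For (c), regard each edge as a segment of its length, so that a subtree of $S_j$ may end inside an edge. Call such a subtree \emph{$j$-dense} if every point of $X$ is within distance $\rho_j$ of it in $S_j$. Let $L_j$ be the infimum of the lengths of the $j$-dense subtrees. The sequence $L_j$ is non-increasing and lies in $[0,c(M)]$. Put $s=\lceil\log_2(1120/\epsilon)\rceil$, so that $\rho_{j+s}\ge8\cdot2^j$. We will show that
\begin{equation}\label{telescope}
2^j|V_j|\le16\,(140/\epsilon)^2\,(L_j-L_{j+s}).
\end{equation}
This proves (c), because $\sum_j(L_j-L_{j+s})\le s\,c(M)$.

Fix $j$ with $V_j\neq\emptyset$, and write $\lambda=2^j$ and $\rho=\rho_j$. Take any $j$-dense tree $T$, and put $\Delta=c(T)-L_{j+s}$. It suffices to prove $|V_j|\le16\lambda\Delta/\rho^2$. We will shorten $T$ in three ways, each time using the following observation.
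\begin{quote}
$(*)$ If a connected finite union of segments of $S_{j+1}$ is at distance less than $8\lambda$ from every point of $X$, then its length is at least $c(T)-\Delta$.
\end{quote}
Indeed, after breaking its cycles by sufficiently small gaps, it is a $(j+s)$-dense tree.

\medskip\noindent\emph{Pruning.}
Root $T$ at a point $o$. Let $T'$ consist of $o$ and all points that have a descendant at distance $\lambda$ along $T$. Every point of $T$ is within $\lambda$ of $T'$. By $(*)$, the length of $T\setminus T'$ is at most $\Delta$. Below each non-root leaf of $T'$ there is a path of length $\lambda$ in $T\setminus T'$, so there are at most $\Delta/\lambda$ such leaves. Cutting $T'$ at $o$ and at its branch points therefore gives at most $2\Delta/\lambda$ paths, which we call \emph{arcs}.

For $u\in V_j$, let $\pi(u)$ be a point of $T'$ nearest to $u$ in $S_j$. Its distance from $u$ is at most $\lambda+\rho$. Call $u$ \emph{tight} if this distance is at most $2\rho$, and \emph{loose} otherwise.

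For a loose $u$, take a point of $T$ within $\rho$ of $u$, and walk from it a distance $\rho$ towards $o$. This path lies in $T\setminus T'$ and within $2\rho$ of $u$. Since the points of $V_j$ are more than $10\rho$ apart, these paths are disjoint. Hence there are at most $\Delta/\rho$ loose points.

The projections $\pi(u)$ of tight points are more than $6\rho$ apart. If $T'=\{o\}$, at most one point is tight. As $|V_j|\ge2$, we then have $|V_j|\le2\Delta/\rho$ and are done. Otherwise, call a tight point $u$ \emph{inner} if $\pi(u)$ is more than $6\lambda$ from both ends of its arc, measured along the arc. The number of tight points that are not inner is at most
\[
\frac{2\Delta}{\lambda}\cdot2\Bigl(\frac\lambda\rho+1\Bigr)\le\frac{8\Delta}\rho .
\]
For an inner point $u$, let $\sigma(u)$ be the closed segment of its arc that extends $6\lambda$ to each side of $\pi(u)$. Choose a maximal set $Y$ of inner points whose segments are pairwise disjoint. Every inner point projects to within $12\lambda$, along the same arc, of the projection of a member of $Y$. So there are at most $(4\lambda/\rho+1)|Y|$ inner points, and
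\begin{equation}\label{count}
|V_j|\le\frac{9\Delta}\rho+\frac{5\lambda}\rho\,|Y| .
\end{equation}

For each $u\in Y$, fix an edge $uv(u)\in E_j$. The \emph{link} of $u$ is the walk in $S_{j+1}$ formed by a shortest $S_j$-path from $\pi(u)$ to $u$, this edge, and a shortest $S_j$-path from $v(u)$ to $\pi(v(u))$. We split $Y$ into three classes and bound each of them separately, starting from $T'$ each time.

\medskip\noindent\emph{Class 1: $\pi(v(u))\in\sigma(u)$ and $v(u)$ is loose.}
The segments are disjoint, so the points $v(u)$ are distinct. The class has at most $\Delta/\rho$ members.

\medskip\noindent\emph{Class 2: $\pi(v(u))\in\sigma(u)$ and $v(u)$ is tight.}
Write $v=v(u)$. The part of $\sigma(u)$ between $\pi(u)$ and $\pi(v)$ has length at least $d_{S_j}(u,v)-4\rho$. The link has length at most $d(u,v)+4\rho$. Exchanging that part for the link preserves connectivity and saves at least
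\[
\frac\epsilon2\,d(u,v)-8\rho\ge\frac{\epsilon\lambda}4-8\rho=27\rho .
\]
Make this exchange for all members of the class. Each deleted point is within $6\lambda$ of a point $\pi(u)$ that remains. So every point of $X$ is within $7\lambda+\rho<8\lambda$ of the result. By $(*)$, the class has at most $\Delta/\rho$ members.

\medskip\noindent\emph{Class 3: $\pi(v(u))\notin\sigma(u)$.}
Within the class, draw an arrow from $u$ to $u'$ if $\pi(v(u))\in\sigma(u')$. There are no loops and all out-degrees are at most one, so the underlying graph is $3$-colorable. Let $Z$ be an independent set containing at least a third of the class. For $u\in Z$, the point $\pi(v(u))$ lies outside all segments $\sigma(u')$ with $u'\in Z$.

Process the members $u$ of $Z$ one at a time, treating each link as a new edge. When the turn of $u$ comes, $\pi(v(u))$ is still in the tree, and $\sigma(u)$ is intact and has no link attached. The tree path from $\pi(u)$ to $\pi(v(u))$ therefore begins with one full half of $\sigma(u)$. Delete the interior of this half and add the link. The result is again a tree.

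Each such exchange removes length $6\lambda$ and adds at most $2\rho+3\lambda+(\lambda+\rho)\le5\lambda$. At the end, replace the links by their walks in $S_{j+1}$. As in Class 2, every point of $X$ is within $7\lambda+\rho$ of the result. By $(*)$ we have $|Z|\le\Delta/\lambda$, so the class has at most $3\Delta/\lambda\le\Delta/\rho$ members.

\medskip
Altogether $|Y|\le3\Delta/\rho$. Since $\lambda/\rho\ge140$, inequality \eqref{count} gives $|V_j|\le16\lambda\Delta/\rho^2$. Taking the infimum over $T$ proves \eqref{telescope}.
\end{proof}

\subsection{Case of a connected network}

We can now prove parts (i) and (ii) of Theorem~\ref{main}. Apply Lemma~\ref{spanner} to the set $X$ of all terminals. Because the game is metric, $S$ is a subgraph of $G$.

The set $S$ is $\epsilon$-sufficient. To see this, cut a path $Q\in\mathcal P_i$ at every terminal on it. Each piece is either an edge of $S$ or contains no edge of $S$. Replace each piece of the second kind by a shortest path in $S$, which is at most $1+\epsilon$ times as long. Erasing cycles gives a path $Q'$ that satisfies \eqref{sufficient}.

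Let $N$ be an $S$-minimizer. Lemma~\ref{sparse}, applied to $E(N)\cap E_j$, shows that $N$ uses at most $20000\,|V_j|$ edges of $E_j$. Hence
\begin{equation}\label{total}
\cost(N)\le c(M)+\sum_j3\cdot2^j\cdot20000\,|V_j|=O\bigl(\epsilon^{-2}\log(2/\epsilon)\bigr)\,c(M).
\end{equation}
As $c(M)\le2\tau(G)$, part (i) follows from Lemma~\ref{stable}. Part (ii) follows from the same lemma with $\epsilon=1/3$.

\subsection{Case $E(O)$ is not connected}

It is not enough to build a spanner for each component of $E(O)$. A player could leave her own component and travel cheaply on heavily loaded edges of the others. We therefore first merge components that are close to each other.

Partition the terminals into classes according to the $q$ components of $E(O)$, and let $w(K)$ be the cost of the component of class $K$. Put $\mu=q(1+3/\epsilon)$. While there are two classes with $d(K,K')<\mu\min\{w(K),w(K')\}$, merge them and give their union the weight $w(K)+w(K')+d(K,K')$. Each class $K$ always lies in a connected subgraph of cost at most $w(K)$. For each final class $K$, let $S_K$ be the spanner of Lemma~\ref{spanner} on $K$ with parameter $\epsilon/3$. Let $S$ be the union of these spanners.

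\begin{lemma}\label{forest}
The final classes satisfy $\sum_Kw(K)\le(5q/\epsilon)^{\log_2q}\,\cost(O)$, and $S$ is $\epsilon$-sufficient.
\end{lemma}

\begin{proof}
Let $2^\kappa=\mu+1$. We claim that a class formed from $r$ components of total cost $w_0$ has weight at most $r^\kappa w_0$. Consider its last merge, and let $K'$ be a part formed from at most $r/2$ components. The new weight is at most $w(K)+(\mu+1)w(K')$. Since $(\mu+1)(r/2)^\kappa=r^\kappa$, the claim follows by induction. The first statement holds because $q^\kappa=(\mu+1)^{\log_2q}$ and $\mu+1\le5q/\epsilon$.

For the second statement we use the following estimate. Let $R$ be an $x$-$y$ path, and suppose that every class whose spanner has an edge on $R$ has weight at most $w$. Then
\begin{equation}\label{jump}
d(x,y)\le c(R\setminus S)+qw .
\end{equation}
Indeed, follow $R$, and on reaching an edge of some $S_B$, jump to the last vertex of $R$ in $B$. The jump covers a distance of at most $w(B)$, and each class causes at most one jump.

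Now let player $i$ have her terminals in $K$, and let $Q\in\mathcal P_i$. Suppose first that $Q$ visits a class $B\ne K$ with $w(B)\ge w(K)$. Apply \eqref{jump} to the part of $Q$ up to its first vertex in any such class. We get $\mu w(K)\le c(Q\setminus S)+qw(K)$, so $c(Q\setminus S)\ge w(K)\ge d(s_i,t_i)$. A shortest $s_i$-$t_i$ path in $S_K$ then satisfies \eqref{sufficient}.

Otherwise, cut $Q$ at its vertices in $K$. Let $R$ be a piece, from $x$ to $y$, that is not an edge of $S_K$. It contains no edge of $S_K$. We claim that
\[
d(x,y)\le(1+\epsilon/3)\,c(R\setminus S).
\]
This is clear if $R$ contains no edge of $S$. If it contains one, let $B$ be a heaviest class whose spanner has an edge on $R$. Then $w(B)<w(K)$, so $d(K,B)\ge\mu w(B)$. Applying \eqref{jump} to the part of $R$ up to its first vertex in $B$ gives $(\mu-q)w(B)\le c(R\setminus S)$. That is, $qw(B)\le\frac\epsilon3c(R\setminus S)$. Applying \eqref{jump} to all of $R$ now proves the claim.

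Replace each such piece by a shortest path in $S_K$ and erase cycles. Since $(1+\epsilon/3)^2\le1+\epsilon$, the resulting path satisfies \eqref{sufficient}.
\end{proof}

Let $N$ be an $S$-minimizer. As in \eqref{total}, the edges of $S_K$ used in $N$ cost $O(\epsilon^{-2}\log(2/\epsilon))\,w(K)$ for each class $K$. Summing over the classes and applying Lemmas~\ref{forest} and~\ref{stable} proves part (iii), again with $\epsilon=1/3$ for exact equilibria. This completes the proof of Theorem~\ref{main}.

\section{Conclusion}

In a metric game with arbitrary terminal pairs, an arbitrarily small tolerance of the players allows a stable network within a constant factor of the cheapest connected one. The constant depends neither on the number of players nor on the metric.

Three questions remain. The first is whether the metric assumption can be dropped. We used it to make edges of similar length meet at common vertices, so that a detour passes from one to the next at no cost. The second is whether the dependence on the number of components of the optimum can be removed. The third is whether part (ii) of Theorem~\ref{main} still holds when a player may be alone with her terminal pair. This would extend the constant bound for broadcast games \cite{broadcast} to arbitrary pairs in metric graphs with a connected optimum.

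\end{document}
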